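\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uF}{\underline{F}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\card}{card}

\title{The Lagrange and Dirichlet spectra of the $p$-adic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ and every norm on $\R^2$, we show that the Lagrange constants of the $p$-adic integers that are neither rational nor quadratic fill a closed interval $[0,c^*]$, with $c^*>0$.
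In particular, the $p$-adic Lagrange spectrum has a Hall ray.
We also determine the $p$-adic Dirichlet spectrum, and we prove that prescribing the exact value of either constant costs no Hausdorff dimension.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a norm $\norm{\cdot}$ on $\R^2$.
The \emph{Lagrange constant} of an irrational $p$-adic integer $\xi$ is
\[
L(\xi)=\liminf_{\substack{(x,y)\in\Z^2\\ \norm{(x,y)}\to\infty}}\ \norm{(x,y)}^2\,\abs{x\xi-y}_p,
\]
and the set $\LL$ of all these constants is the \emph{$p$-adic Lagrange spectrum}.
By Minkowski's theorem, $\LL$ is bounded.
For real numbers, the two ends of the corresponding set are described by the following classical results~\cite{cf,hall}.

\begin{theorem}[Markov, 1879; Hall, 1947]
The set of values of
$\liminf_{x\to\infty}x\operatorname{dist}(x\alpha,\Z)$, for $\alpha\in\R\setminus\Q$,
contains an interval $[0,c]$ with $c>0$.
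Its elements larger than $\frac13$ form a sequence decreasing to $\frac13$, and they are attained only by quadratic numbers.
\end{theorem}

Between Hall's ray and $\frac13$, the real spectrum has infinitely many gaps and a rich fractal structure; see Cusick and Flahive~\cite{cf} and Moreira~\cite{moreira}.
One may ask whether $\LL$ also contains a ray, and what lies beyond it.
Our main result says that there is a ray, and that it extends over the whole range of values taken by non-quadratic numbers.
Below, transcendental numbers are considered to have infinite degree.

\begin{theorem}[The $p$-adic Lagrange spectrum]
\label{thm:lagrange}
For every prime $p$ and every norm on $\R^2$, there exists $c^*>0$ such that
\[
\{L(\xi)\ ;\ \xi\in\Z_p \mbox{ of degree greater than $2$ over } \Q\}=[0,c^*].
\]
Each of these values is attained by uncountably many $\xi$.
\end{theorem}

The study of $L(\xi)$ goes back to Mahler~\cite{mahler}, who attached to $\xi$ a sequence of points on the modular surface and used it to obtain $p$-adic versions of Hurwitz's theorem.
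De Weger~\cite{deweger} developed this theory in the language of approximation lattices.
To our knowledge, $\LL$ was not known to contain an interval, for any prime or any norm.
For real vectors and matrices, Kleinbock~\cite{kleinbock} recently proved that the multidimensional Lagrange spectrum is dense between $0$ and its supremum.
The same holds for $\LL$, which completes the picture given by Theorem~\ref{thm:lagrange}.

Let $X$ be the space of lattices of covolume $1$ in $\R^2$, and set
\[
m(\Lambda)=\min_{v\in\Lambda\setminus\{0\}}\norm{v}^2,
\qquad
\gamma=\max_{\Lambda\in X}m(\Lambda),
\qquad
\kappa=\max_{\norm{v}=\norm{w}=1}\abs{\det(v,w)}.
\]

\begin{corollary}[Beyond the ray]
\label{cor:top}
The set $\LL$ is the union of $[0,c^*]$ and of a countable set, and it is dense in $[0,\sup\LL]$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item One has $c^*\leq\sup\LL\leq\gamma$, and for a fixed norm, $c^*\to\gamma$ as $p\to\infty$.
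\item If the norm is Euclidean, and $p=2$ or $p\equiv1\pmod 3$, then $c^*<\sup\LL$. In that case $\LL$ is neither closed nor an interval.
\end{enumerate}
\end{corollary}

\bigskip
We turn to uniform approximation. The \emph{Dirichlet constant} of an irrational $\xi$ in $\Z_p$ is
\[
D(\xi)=\limsup_{T\to\infty}\ T^2\min_{\substack{(x,y)\in\Z^2\\ 0<\norm{(x,y)}\leq T}}\abs{x\xi-y}_p.
\]
For one real number, the Dirichlet spectrum has gaps.
It is an interval for real vectors in dimension at least two, by work of Akhunzhanov and Shatskov~\cite{as}, Schleischitz~\cite{schleischitz}, and Agin and Weiss~\cite{aw}.
Over $\Z_p$, this happens already for a single number, but the interval does not start at $0$.

\begin{theorem}[The $p$-adic Dirichlet spectrum]
\label{thm:dirichlet}
For every prime $p$ and every norm on $\R^2$,
\[
\{D(\xi)\ ;\ \xi\in\Z_p\setminus\Q\}=\left[\frac{\sqrt p}{\kappa},\ p\gamma\right].
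\]
Each of these values is attained by uncountably many $\xi$.
\end{theorem}

The interval is $[\frac{\sqrt p}{2},p]$ for the maximum norm, and $[\sqrt p,\frac{2p}{\sqrt3}]$ for the Euclidean norm.
The two bounds on $D(\xi)$ are elementary, and estimates of this kind go back to~\cite{mahler}; the point of the theorem is that every value between them occurs.

Our last result concerns the size of the level sets. Hausdorff dimension is computed for the $p$-adic distance, so that $\dim_H\Z_p=1$.

\begin{theorem}[Hausdorff dimension of the level sets]
\label{thm:dimension}
For $0<c\leq c^*$,
\[
\dim_H\{\xi\ ;\ L(\xi)=c\}=\dim_H\{\xi\ ;\ L(\xi)\geq c\}.
\]
This is a strictly decreasing function of $c$, which tends to $1$ as $c$ tends to $0$.
Similarly, for $\frac{\sqrt p}{\kappa}<d\leq p\gamma$,
\[
\dim_H\{\xi\ ;\ D(\xi)=d\}=\dim_H\{\xi\ ;\ D(\xi)\leq d\}\geq\frac12.
\]
\end{theorem}

\bigskip
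Let us describe the proof.
A $p$-adic integer is encoded by a ray in the Hecke graph on $X$, and $L(\xi)$ and $D(\xi)$ are read off the lower and upper limits of $m$ along that ray.
The group $\SL_2(\R)$ acts on this graph.
When a ray nearly returns to an earlier position, the discrepancy is therefore a small element of $\SL_2(\R)$.
If $\xi$ is not quadratic, these elements have no common eigenvector.
By following pieces of the ray forwards and backwards, one can then move in every direction of $\SL_2(\R)$, while staying close to the set of lattices visited by the ray.
This is the main step, Proposition~\ref{steering}.
It allows us to drift until a prescribed value of $m$ is nearly reached, and then to come back.

These excursions are inserted, at very sparse times, between long stretches where many choices are available.
That way of obtaining an exact constant without losing dimension is due to Bugeaud~\cite{bugeaud} for real numbers, and was carried out in the space of lattices by Bandi and de Saxc\'e~\cite{bs}.
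The relation between edges that we use to organize the construction is a variant of Conley's chain recurrence~\cite{conley}, and the group of discrepancies plays a role similar to that of Brin's transitivity group~\cite{brin}.

\section{Paths in the space of lattices}

Throughout, $G=\SL_2(\R)$.
Two lattices $\Lambda,\Lambda'$ in $X$ are \emph{neighbors} if $\sqrt p\,\Lambda'\subset\Lambda$.
This relation is symmetric and $G$-invariant.
Each lattice has $p+1$ neighbors, corresponding to its sublattices of index $p$.

An \emph{edge} is an ordered pair $e=(\Lambda,\Lambda')$ of neighbors, and its reverse is $\bar e=(\Lambda',\Lambda)$.
The group $G$ acts transitively on the set $E$ of edges, with discrete stabilizers.
This makes $E$ a connected manifold, which is a finite cover of $X$.

A \emph{path} of length $n\geq1$ is a sequence $\pi=(\Lambda_{-1},\Lambda_0,\dots,\Lambda_n)$ in which consecutive lattices are neighbors and $\Lambda_{i+1}\neq\Lambda_{i-1}$ for each $i$.
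Its edges are $e_i=(\Lambda_{i-1},\Lambda_i)$, and we say that it goes from $e_0$ to $e_n$.
A \emph{ray} is an infinite path.
If $\pi$ goes from $e$ to $e'$, and $\pi'$ from $e'$ to $e''$, gluing them along $e'$ gives a path $\pi*\pi'$ from $e$ to $e''$.
Reading $\pi$ backwards gives a path from $\bar e'$ to $\bar e$.

\subsection{Mahler's correspondence}

For $\xi$ in $\Z_p$ and $n\geq-1$, let
\[
\Gamma_n(\xi)=\{(x,y)\in\Z\times\Z[1/p]\ ;\ x\xi-y\in p^n\Z_p\},
\qquad
\Lambda_n(\xi)=p^{-n/2}\Gamma_n(\xi).
\]
For $n\geq 0$, the group $\Gamma_n(\xi)$ is contained in $\Z^2$, with cyclic quotient of order $p^n$.
The edge $e_*=(\Lambda_{-1}(\xi),\Z^2)$ does not depend on $\xi$.
The following dictionary is essentially contained in~\cite{mahler,deweger}; we include the proof.

\begin{proposition}[Mahler's correspondence]
\label{correspondence}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The map $\xi\mapsto(\Lambda_n(\xi))_{n\geq-1}$ is a bijection from $\Z_p$ to the set of rays starting at $e_*$. The paths of length $n$ starting at $e_*$ correspond to the balls of radius $p^{-n}$.
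\item If $\xi$ is irrational, then
\[
L(\xi)=\liminf_{n\to\infty}m(\Lambda_n(\xi))
\quad\mbox{and}\quad
D(\xi)=p\limsup_{n\to\infty}m(\Lambda_n(\xi)).
\]
If $\xi$ is rational, then $m(\Lambda_n(\xi))$ tends to $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $\Gamma_{n+1}$ has index $p$ in $\Gamma_n$. It contains a vector with first coordinate $1$, so it differs from $p\Gamma_{n-1}$.
Hence $(\Lambda_n)$ is a ray.
The group $\Gamma_n(\xi)$ determines, and is determined by, the class of $\xi$ modulo $p^n$. Since there are exactly $p^n$ paths of length $n$ starting at $e_*$, this proves (a).

Let $\lambda_n$ be the smallest norm of a non-zero vector in $\Gamma_n$, and $m_n=m(\Lambda_n)=p^{-n}\lambda_n^2$.
If $\xi$ is rational, then $\lambda_n$ is bounded. Otherwise, it tends to infinity.
In the latter case, any integer vector with $\abs{x\xi-y}_p=p^{-n}$ satisfies $\norm{(x,y)}^2\abs{x\xi-y}_p\geq m_n$, while a shortest vector of $\Gamma_n$ satisfies the opposite inequality.
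This gives the formula for $L(\xi)$.

The minimum in the definition of $D(\xi)$ equals $p^{-n}$ for $\lambda_n\leq T<\lambda_{n+1}$.
So $D(\xi)$ is the upper limit of $p\,m_{n+1}$ along the indices for which $\lambda_n<\lambda_{n+1}$.
The other indices satisfy $m_{n+1}<m_n$, and do not affect the upper limit.
\end{proof}

Since $G$ is transitive on $E$, it follows from (a) that for every path,
\begin{equation}\label{cyclic}
\Lambda_0/p^{n/2}\Lambda_n\ \mbox{ is cyclic of order }p^n.
\end{equation}

\begin{lemma}[Recurrence]
\label{recurrence}
If $\xi$ is irrational, then $\limsup m(\Lambda_n(\xi))\geq\frac{1}{\kappa\sqrt p}$.
In particular, the edges of the ray of $\xi$ have an accumulation point in $E$.
\end{lemma}

\begin{proof}
Let $v_n$ be a shortest vector of $\Gamma_n$.
Suppose that for all large $n$, $v_n$ is a multiple of a fixed primitive vector $v=(x,y)$.
Writing $\abs{x\xi-y}_p=p^{-k}$, we get $m_n=p^{n-2k}\norm{v}^2$ for large $n$, which contradicts $m_n\leq\gamma$.
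So for infinitely many $n$, the vectors $v_n$ and $v_{n+1}$ of $\Gamma_n$ are independent, and
\[
p^n\leq\abs{\det(v_n,v_{n+1})}\leq\kappa\,p^{n+\frac12}\sqrt{m_nm_{n+1}}.
\]
This proves the first assertion. The second follows from Mahler's compactness criterion.
\end{proof}

\begin{lemma}[Bounded rays]
\label{bounded}
For every large integer $n$,
\[
\dim_H\{\xi\ ;\ L(\xi)\geq\kappa^{-1}p^{-n}\}\geq1-\frac1n.
\]
\end{lemma}

\begin{proof}
Let $c=\kappa^{-1}p^{-n}$, and let $(\Lambda_{-1},\Lambda_0)$ be an edge with $m(\Lambda_0)\geq c$.
There is a primitive vector $v$ in $\Lambda_0$ such that every $w$ in $\Lambda_0$ with $\norm{w}^2<\kappa^{-1}$ is a multiple of $v$.
At least $(p-1)p^{n-1}$ paths of length $n$ start at our edge and satisfy $v\notin\sqrt p\,\Lambda_1$.
Take such a path and $1\leq j\leq n$. By~\eqref{cyclic}, $v$ generates $\Lambda_0/p^{j/2}\Lambda_j$.
If a non-zero $w$ in $\Lambda_j$ satisfied $\norm{w}^2<c$, then $p^{j/2}w$ would be a multiple of $v$, hence of $p^jv$, and this contradicts $\norm{v}^2\geq c$.
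So $m(\Lambda_j)\geq c$.

For $n$ large, $m(\Z^2)\geq c$. Starting at $e_*$, we then have at least $p^{n-1}$ choices every $n$ steps, and the mass distribution principle~\cite[Chapter~4]{falconer} gives the result.
\end{proof}

\subsection{The level of a connection}

To treat $L$ and $D$ together, we fix a function $F\colon X\to\R$ such that
\[
\theta(g):=\sup_{\Lambda\in X}\abs{F(g\Lambda)-F(\Lambda)}
\]
tends to $0$ as $g$ tends to $1$.
Note that $\theta(g^{-1})=\theta(g)$ and $\theta(gh)\leq\theta(g)+\theta(h)$, so $\theta$ is finite and continuous on $G$.
For $\xi$ in $\Z_p$, set
\[
\uF(\xi)=\liminf_{n\to\infty}F(\Lambda_n(\xi)).
\]
The functions $\pm\log m$ satisfy our assumption, and for irrational $\xi$,
\begin{equation}\label{twocases}
\uF(\xi)=\log L(\xi)\ \mbox{ if }F=\log m,
\qquad
\uF(\xi)=-\log\frac{D(\xi)}{p}\ \mbox{ if }F=-\log m.
\end{equation}
In these two cases, $\uF(\xi)$ is infinite when $\xi$ is rational.

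The \emph{level} $F(\pi)$ of a path $\pi$ is the minimum of $F$ on its vertices. The level $F(e)$ of an edge is defined in the same way.
Given edges $e$ and $f$, we let
\[
\rho(e,f)=\inf_{V,W}\ \sup\{F(\pi)\ ;\ \pi\mbox{ goes from an edge of }V\mbox{ to an edge of }W\},
\]
where $V$ and $W$ run over the neighborhoods of $e$ and $f$, and $\sup\varnothing=-\infty$.
It is clear that
\begin{equation}\label{symmetries}
\rho(e,f)\leq F(e),\qquad
\rho(\bar f,\bar e)=\rho(e,f),\qquad
\rho(ge,gf)\geq\rho(e,f)-\theta(g).
\end{equation}

\begin{lemma}[Gluing]
\label{gluing}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $K\subset E$ be compact, assume that $\rho(e,f)>c$ for all $e$ in $K$, and let $W$ be a neighborhood of $f$.
Then there exist an open set $V\supset K$ and an integer $R$ such that every edge of $V$ is joined to $W$ by a path of length at most $R$ and level greater than $c$.
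\item For all edges $e,e',e''$, one has $\rho(e,e'')\geq\min(\rho(e,e'),\rho(e',e''))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, it suffices to prove (a) for $K=\{e\}$.
Choose $\eta>0$ with $\rho(e,f)>c+2\eta$, and a symmetric open neighborhood $U$ of $1$ in $G$ such that $\theta<\eta$ on $U$ and $U^3f\subset W$.
There exist $g$ in $U$ and a path $\pi$ from $ge$ to $Uf$ of level greater than $c+2\eta$.
For any $h$ in $U$, the path $hg^{-1}\pi$ starts at $he$, ends in $W$, and has level greater than $c$. So we may take $V=Ue$.

For (b), let $c<\min(\rho(e,e'),\rho(e',e''))$, and let $W$ be a neighborhood of $e''$.
By (a), every edge in some neighborhood $V$ of $e'$ is joined to $W$ at level greater than $c$.
By (a) again, $e$ is joined to $V$ at level greater than $c$. We glue the two paths.
\end{proof}

Finally, we define
\[
\omega(e)=\sup_{N}\ \inf_{f,f'\in N}\rho(f,f'),
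\]
where $N$ runs over the neighborhoods of $e$.
This is the highest level at which one can move freely near $e$.
By~\eqref{symmetries},
\begin{equation}\label{omega}
\omega(e)\leq F(e)
\quad\mbox{and}\quad
\omega(ge)\geq\omega(e)-\theta(g).
\end{equation}
To bound $\omega(e)$ from below, we shall use the function $\varphi(g)=\rho(e,ge)$ on $G$.
From~\eqref{symmetries} and Lemma~\ref{gluing}(b), we get
\begin{equation}\label{product}
\varphi(gh)\geq\min\big(\varphi(g),\ \varphi(h)-\theta(g)\big),
\end{equation}
and since $\rho(ge,g'e)\geq\varphi(g^{-1}g')-\theta(g)$,
\begin{equation}\label{criterion}
\omega(e)\geq\sup_U\ \inf_{g\in U}\varphi(g),
\end{equation}
where $U$ runs over the neighborhoods of $1$ in $G$.

\subsection{Moving freely near a recurrent ray}

The next proposition is the only place where quadratic numbers have to be excluded.

\begin{proposition}
\label{steering}
Let $\xi$ in $\Z_p$ have degree greater than $2$, and let $e$ be an accumulation point of the edges of its ray.
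Then $\omega(e)\geq\uF(\xi)$.
\end{proposition}

\begin{proof}
Let $c=\uF(\xi)$. One has $c\leq F(e)$, and we may assume $c>-\infty$.
Choose an increasing sequence $(n_k)$ such that the edges of the ray satisfy $e_{n_k}=g_ke$, with $g_k\to1$.
For $k<l$, set $\gamma_{kl}=g_k^{-1}g_l$.
Translating by $g_k^{-1}$ the part of the ray between $e_{n_k}$ and $e_{n_l}$, we obtain a path $\pi_{kl}$ from $e$ to $\gamma_{kl}e$.
As $k\to\infty$, uniformly in $l>k$,
\begin{equation}\label{loops}
\gamma_{kl}\to1
\quad\mbox{and}\quad
\varphi(\gamma_{kl})\geq F(\pi_{kl})\geq c-o(1).
\end{equation}

\smallskip
\noindent\textbf{Step 1.} \emph{For every large $k$, there exists $l>k$ such that $\gamma_{k,k+1}$ and $\gamma_{kl}$ have no common eigenvector in $\C^2$.}

Let $\Gamma=\Gamma_{n_k}(\xi)$ and $A_l=p^{(n_l-n_k)/2}g_k\gamma_{kl}g_k^{-1}$.
Then $A_l\Gamma=\Gamma_{n_l}(\xi)\subset\Gamma$, so $A_l$ is a rational matrix, with integer trace and determinant $p^{n_l-n_k}$.
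Write $A=A_{k+1}=p^{r/2}h$, where $r=n_{k+1}-n_k$ and $h=g_{k+1}g_k^{-1}$.

We claim that $A$ has no rational eigenvector.
Otherwise, its eigenvalues are integers with product $p^r$.
Since $h$ is close to $1$, they are positive and their ratio lies in $(\frac12,2)$, so both are equal to $p^{r/2}$.
Then $p$ divides the trace and the determinant of $A$, and $A^2\Gamma\subset p\Gamma$ by the Cayley--Hamilton theorem.
On the other hand, if $\sigma$ is the part of the ray from $e_{n_k}$ to $e_{n_{k+1}}=he_{n_k}$, then $\sigma*h\sigma$ is a path, so $\Gamma/A^2\Gamma$ is cyclic by~\eqref{cyclic}.
This is a contradiction, and the claim follows.

Suppose that every $A_l$ shares an eigenvector with $A$.
It then shares the Galois conjugate eigenvector as well, so $A_l$ commutes with $A$.
The non-zero rational quadratic form $Q(v)=\det(v,Av)$ therefore satisfies $Q(A_lv)=p^{n_l-n_k}Q(v)$.
Thus $\abs{Q}_p$ tends to $0$ uniformly on $\Gamma_{n_l}(\xi)$ as $l\to\infty$.
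But $\Gamma_{n_l}(\xi)$ contains a vector $(1,y_l)$ with $y_l\to\xi$ in $\Z_p$.
Hence $Q(1,\xi)=0$, contrary to the assumption on $\xi$.

\smallskip
\noindent\textbf{Step 2.} \emph{One can turn around: $\rho(\bar e,e)\geq c$ and $\rho(e,\bar e)\geq c$.}

Let $a=\gamma_{k,k+1}$ and $b=\gamma_{kl}$ be as in Step~1, and let $\alpha,\beta$ be the corresponding paths from $e$ to $ae$ and $be$.
The paths $\alpha*a\beta$ and $\beta*b\alpha$ start at $e$ and have the same length.
They end at $abe$ and $bae$.
These edges are distinct for $k$ large, because $ab\neq ba$ and the stabilizer of $e$ is discrete.
Follow the first path backwards to the vertex where the two paths first separate, and from there follow the second one forwards.
This is a path from $ab\bar e$ to $bae$, of level at least $c-o(1)$.
Letting $k\to\infty$ gives $\rho(\bar e,e)\geq c$.

The reversed paths of $a^{-1}\alpha$ and $b^{-1}\beta$ go from $\bar e$ to $a^{-1}\bar e$ and $b^{-1}\bar e$.
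The same argument applied to them gives $\rho(e,\bar e)\geq c$.

\smallskip
Now $\varphi(g^{-1})\geq\rho(ge,e)-\theta(g)$ for every $g$ in $G$.
Going from $ge$ to $e$ through $g\bar e$ and $\bar e$, and using $\rho(g\bar e,\bar e)=\varphi(g)$, we deduce that
\begin{equation}\label{inverse}
\varphi(g^{-1})\geq\min(c,\varphi(g))-2\theta(g).
\end{equation}

\smallskip
\noindent\textbf{Step 3.} \emph{There exists $Y\neq0$ in $\mathfrak{sl}_2(\R)$ such that $\varphi(\exp tY)\geq c-o(1)$ as $t\to0$.}

We argue as in the proof of the closed subgroup theorem.
By Step~1, $\gamma_{k,k+1}\neq1$ for $k$ large.
Along a subsequence, we may write $\gamma_{k,k+1}=\exp(\eps_kY_k)$, where $\eps_k>0$ tends to $0$ and $Y_k\to Y\neq0$.
Fix $t>0$ and let $j_k=\lceil t/\eps_k\rceil$.
By~\eqref{product} and induction,
\[
\varphi(\gamma_{k,k+1}^{j_k})\geq\varphi(\gamma_{k,k+1})-\max_{0\leq j<j_k}\theta(\gamma_{k,k+1}^{j}).
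\]
The function $\rho$ is upper semicontinuous by its definition, so letting $k\to\infty$ gives
\[
\varphi(\exp tY)\geq c-\max_{0\leq s\leq t}\theta(\exp sY).
\]
The case $t=0$ follows from~\eqref{loops}, and the case $t<0$ from~\eqref{inverse}.

\smallskip
\noindent\textbf{Step 4.} \emph{Conclusion.}

Let $\eta>0$.
By~\eqref{loops} and Step~1, there exist $a,b$ in $G$, with non-zero traces and no common eigenvector, such that $\theta(a),\theta(b)\leq\eta$ and $\varphi(a),\varphi(b)\geq c-\eta$.

No line $\R Z$ in $\mathfrak{sl}_2(\R)$ is invariant under both $\Ad a$ and $\Ad b$.
Indeed, $a$ and $b$ would permute the eigenlines of $Z$, and a matrix that exchanges two lines has trace zero.
Taking orthogonal complements for the Killing form, we see that there is no invariant plane either.
So there are words $w_1,w_2,w_3$ of length at most $2$ in $a$ and $b$, possibly empty, such that the vectors $Z_i=\Ad(w_i)Y$ form a basis of $\mathfrak{sl}_2(\R)$.

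We have $\theta(w_i)\leq2\eta$, and by~\eqref{product} and~\eqref{inverse}, $\varphi(w_i)\geq c-2\eta$ and $\varphi(w_i^{-1})\geq c-6\eta$.
Since $\exp tZ_i=w_i(\exp tY)w_i^{-1}$, Step~3 and~\eqref{product} give $\varphi(\exp tZ_i)\geq c-9\eta$ for all small $t$.
Hence, for all small $t_1,t_2,t_3$,
\[
\varphi(\exp t_1Z_1\exp t_2Z_2\exp t_3Z_3)\geq c-11\eta.
\]
These products cover a neighborhood of $1$ in $G$.
As $\eta$ is arbitrary, \eqref{criterion} yields $\omega(e)\geq c$.
\end{proof}

By Lemma~\ref{bounded}, some transcendental $\xi$ has a bounded ray, and for this number $\uF(\xi)>-\infty$.
Proposition~\ref{steering} and~\eqref{omega} therefore show that \emph{$\omega$ is finite and continuous on $E$}.

\begin{lemma}[Drifting]
\label{drifting}
If $e$ and $f$ are joined by a continuous curve in $E$ on which $\omega\geq c$, then $\rho(e,f)\geq c$.
In particular, every edge is joined by a path to every non-empty open subset of $E$.
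\end{lemma}

\begin{proof}
Let $\eta>0$. Cover the curve by finitely many open sets $N$ such that $\rho>c-\eta$ on $N\times N$, and apply Lemma~\ref{gluing}(b) along a fine subdivision. This gives $\rho(e,f)>c-\eta$.
Since $E$ is a connected manifold, it follows that $\rho$ is finite everywhere, and Lemma~\ref{gluing}(a) gives the last assertion.
\end{proof}

For the Dirichlet constant, the best possible edge can be written down explicitly.

\begin{lemma}[Turning around in the cusp]
\label{cusp}
Let $F=-\log m$ and $c_0=\log(\kappa\sqrt p)$.
There exists an edge $e$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item The numbers $\omega(e)$, $\omega(\bar e)$, $\rho(e,\bar e)$ and $\rho(\bar e,e)$ are all at least $c_0$.
\item For every $c<c_0$ and every neighborhood $W$ of $\bar e$, there exists $\eps>0$ such that, for all large $n$, at least $\eps p^n$ paths of length $2n-1$ and level greater than $c$ go from $e$ to $W$.
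\end{enumerate}
\end{lemma}

\begin{proof}
Choose $v,v'$ in $\R^2$ with $\norm{v}^2=\norm{v'}^2=\frac{1}{\kappa\sqrt p}$ and $\abs{\det(v,v')}=\frac1{\sqrt p}$.
The lattices
\[
\Lambda_n=\Z\,p^{n/2}v+\Z\,p^{(1-n)/2}v',\qquad n\in\Z,
\]
form a bi-infinite path.
Using $v$ for $n\leq0$ and $v'$ for $n\geq1$, we see that $F(\Lambda_n)\geq c_0$ for all $n$.
Set $e=(\Lambda_0,\Lambda_1)$.

Let $u_t$ be the element of $G$ that fixes $v'$ and maps $v$ to $v+tv'$.
It preserves $\Lambda_n$ if and only if $t\in p^{\frac12-n}\Z$.
So if $n\geq2$ and $t=jp^{\frac12-n}$, with $j$ an integer prime to $p$, then
\[
(\Lambda_0,\Lambda_1,\dots,\Lambda_n,u_t\Lambda_{n-1},\dots,u_t\Lambda_1,u_t\Lambda_0)
\]
is a path of length $2n-1$ from $e$ to $u_t\bar e$, of level at least $c_0-\theta(u_t)$.
Distinct small values of $t$ give distinct paths, and this proves (b).

These values of $t$ are dense in $\R$, so $\rho(e,u_t\bar e)\geq c_0-\theta(u_t)$ for all $t$.
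Exchanging the roles of $v$ and $v'$, we also have $\rho(\bar e,u'_te)\geq c_0-\theta(u'_t)$, where $u_t'$ fixes $v$ and maps $v'$ to $v'+tv$.
In particular $\rho(e,\bar e)\geq c_0$ and $\rho(\bar e,e)\geq c_0$.
Going through $u_t\bar e$ and $\bar e$ respectively, we deduce that
\[
\varphi(u_t)\geq c_0-\theta(u_t)
\quad\mbox{and}\quad
\varphi(u'_t)\geq c_0-\theta(u'_t).
\]
For any $s_0\neq0$, the map $(r,s,t)\mapsto u_ru'_su_tu'_{-s_0}$ is a local diffeomorphism at $(0,s_0,0)$, where it takes the value $1$.
Taking $s_0$ arbitrarily small and using~\eqref{product} and~\eqref{criterion}, we get $\omega(e)\geq c_0$.
Finally, $\omega(\bar e)=\omega(e)$ by~\eqref{symmetries}.
\end{proof}

\section{A Cantor set in \texorpdfstring{$\{\uF=c\}$}{a level set}}

Let us say that a real number $c$ is \emph{admissible} if $F(\Lambda)\leq c$ for some $\Lambda$ in $X$.
For $F=\log m$, every $c$ is admissible. For $F=-\log m$, the condition is $c\geq-\log\gamma$.
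In this section we construct numbers $\xi$ with $\uF(\xi)=c$, for every admissible $c$ that does not exceed some value of $\omega$.

\subsection{Excursions and branching}

We need paths whose level is close to $c$, from both sides.
They exist because, near an edge where $\omega=c$, one can move freely at any level below $c$, but not at any level above $c$.

\begin{lemma}[Excursions of prescribed level]
\label{excursion}
Let $c$ be admissible, $\eta>0$, and let $e$ be an edge with $\omega(e)\geq c$.
Let $W$ be a neighborhood of $e$, and let $K$ be a compact set on which $\rho(\cdot,e)>c-\eta$.
Then there exists $R$ such that every edge of $K$ is joined to $W$ by a path $\pi$ of length at most $R$ satisfying
\[
c-\eta<F(\pi)<c+\eta.
\]
\end{lemma}

\begin{proof}
By~\eqref{omega}, there is an edge where $\omega\leq c$.
Join $e$ to it by a continuous curve, and let $e'$ be the first point on that curve where $\omega=c$.
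By Lemma~\ref{drifting}, $\rho(e,e')\geq c$ and $\rho(e',e)\geq c$.

Choose a neighborhood $N$ of $e'$ such that $\rho>c-\eta$ on $N\times N$.
Since $\omega(e')=c$, there exist $f,f'$ in $N$ with $\rho(f,f')<c+\eta$.
So $f$ and $f'$ have neighborhoods $V$ and $V'$ such that \emph{every} path from $V$ to $V'$ has level less than $c+\eta$.

By Lemma~\ref{gluing}(b), we have $\rho(f',e)>c-\eta$, and $\rho(\cdot,f)>c-\eta$ on $K$. We also have $\rho(f,f')>c-\eta$.
We now apply Lemma~\ref{gluing}(a) three times, at level $c-\eta$.
Shrinking $V'$, we may assume that every edge of $V'$ is joined to $W$.
Shrinking $V$, we may assume that every edge of $V$ is joined to $V'$.
Finally, every edge of $K$ is joined to $V$.
All these paths have bounded length, and gluing them gives the result.
\end{proof}

\begin{lemma}[Branching]
\label{branching}
Let $e$ be an edge with $\omega(e)>c$, and let $W$ be an open neighborhood of $e$.
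Then every edge in some neighborhood of $e$ is joined to $W$ by two distinct paths of the same length, both of level greater than $c$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\omega(e)>c+\eta$, and two non-commuting elements $a_0,b_0$ of $G$ very close to $1$.
By Lemma~\ref{gluing}(a), there are paths $\alpha,\beta$ of level greater than $c+\eta$ from $e$ to edges $ae$ and $be$, with $a,b$ so close to $a_0,b_0$ that $ab\neq ba$.
The paths $\alpha*a\beta$ and $\beta*b\alpha$ have the same length and have level greater than $c$. They end at the distinct edges $abe$ and $bae$ of $W$.
Their translates by elements close to $1$ have the same properties.
\end{proof}

\subsection{Construction of the Cantor set}

\begin{proposition}
\label{existence}
If $c$ is admissible and $\omega(e)\geq c$ for some edge $e$, then the set $\{\xi\ ;\ \uF(\xi)=c\}$ is uncountable.
\end{proposition}

\begin{proof}
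For $j\geq1$, let $W_j$ be an open neighborhood of $e$ on which $\rho(\cdot,e)>c-\frac1j$.
Let $V_j$ be the neighborhood of $e$ given by Lemma~\ref{branching} for the set $W_j$ and the level $c-\frac1j$.
By Lemma~\ref{drifting}, there is a path from $e_*$ to $V_1$.

Suppose that a path from $e_*$ to $V_j$ has been constructed.
We extend it by one of the two paths to $W_j$ given by Lemma~\ref{branching}.
We then extend it to $V_{j+1}$ by a path whose level lies in $(c-\frac1j,c+\frac1j)$, using Lemma~\ref{excursion}.
Every ray obtained in this way corresponds to a number $\xi$ with $\uF(\xi)=c$, and different sequences of choices give different rays.
\end{proof}

This is enough to describe the two spectra.

\begin{proof}[Proof of Theorem~\ref{thm:lagrange}]
Take $F=\log m$.
By~\eqref{omega} and Mahler's compactness criterion, the sets $\{\omega\geq c\}$ are compact, so $\omega$ attains its maximum. Define $c^*$ by
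\begin{equation}\label{cstar}
\log c^*=\max_E\omega.
\end{equation}
If $\xi$ has degree greater than $2$, Lemma~\ref{recurrence} and Proposition~\ref{steering} show that $L(\xi)\leq c^*$.
By Proposition~\ref{existence} and~\eqref{twocases}, each value in $(0,c^*]$ is attained by uncountably many $\xi$, and hence by transcendental ones.
The value $0$ is attained by all the numbers $\sum_{k\in S}p^{k!}$, where $S$ is an infinite set of positive integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}]
Proposition~\ref{correspondence} and Lemma~\ref{recurrence} give $\frac{\sqrt p}{\kappa}\leq D(\xi)\leq p\gamma$.
Take $F=-\log m$.
By Lemma~\ref{cusp}(a), Proposition~\ref{existence} applies to every $c$ in $[-\log\gamma,\log(\kappa\sqrt p)]$, and we conclude with~\eqref{twocases}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
There are only countably many quadratic numbers, so the first assertion follows from Theorem~\ref{thm:lagrange}.

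For the density, we use the continuous action of $G$, in the spirit of~\cite{kleinbock}.
Let $(\Lambda_n)$ be any ray in $X$, with first edge $e$, such that $c=\liminf m(\Lambda_n)>0$.
The function $\psi(g)=\liminf m(g\Lambda_n)$ is positive and continuous on $G$.
If $\Lambda$ is an accumulation point of $(\Lambda_n)$, then $\psi(g)\leq m(g\Lambda)$, so $\inf\psi=0$ and $\psi(G)\supset(0,c]$.
By Lemma~\ref{drifting}, for a dense set of $g$, there is a path from $e_*$ to $ge$.
Gluing it to $(g\Lambda_n)$ shows that $\psi(g)\in\LL$.
Thus the closure of $\LL$ contains $[0,c]$. In particular, $\LL$ is dense in $[0,\sup\LL]$.

(a) The inequalities are clear. Let $0<c<\gamma$.
As $p\to\infty$, the neighbors of any given lattice become equidistributed in $X$ with respect to the Haar measure~\cite{cou}.
The averages over neighbors of a fixed continuous function with compact support are equicontinuous, so the convergence is uniform on compact sets.
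Hence, for $p$ large, every lattice in $\{m\geq c\}$ has at least three neighbors in that set.
Starting with a path from $e_*$ to an edge whose two vertices lie in $\{m>c\}$, we obtain uncountably many $\xi$ with $L(\xi)\geq c$. So $c^*\geq c$.

(b) Identify $\R^2$ with $\C$, and recall that $\gamma=\frac2{\sqrt3}$ is attained exactly at the hexagonal lattices.
If $p\equiv1\pmod3$, the ring of Eisenstein integers has two ideals of norm $p$, so each hexagonal lattice has exactly two hexagonal neighbors.
There is thus a ray of hexagonal lattices, and $\sup\LL=\gamma$ by the argument above.
By compactness, there exists $c<\gamma$ such that each lattice in $\{m\geq c\}$ has at most two neighbors in that set.
A ray contained in $\{m\geq c\}$ is then determined by its first edge.
So only countably many $\xi$ satisfy $L(\xi)>c$, and $c^*\leq c$.

Let now $p=2$.
If uncountably many $\xi$ satisfy $L(\xi)>c$, then some lattice has its three neighbors in $\{m>c\}$.
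If $v$ is a shortest vector of that lattice, one of the neighbors contains $v/\sqrt2$. So $c<\gamma/2$, and therefore $c^*\leq\frac1{\sqrt3}$.
On the other hand, for $\tau=\frac{1+i\sqrt7}{2}$, the lattices $\tau^n\Z[\tau]$, rescaled to have covolume $1$, form a ray on which $m=\frac2{\sqrt7}$.
Hence $\sup\LL\geq\frac2{\sqrt7}>\frac1{\sqrt3}$.
\end{proof}

\subsection{Counting paths and Hausdorff dimension}

To obtain level sets of large dimension, we replace the two paths of Lemma~\ref{branching} by a large family, and we make the excursions rare.

\begin{lemma}[Sparse excursions]
\label{sparse}
Let $c$ be admissible and $c'>c$.
Let $N\subset E$ be an open set such that $\rho>c'$ on $N\times N$, let $K\subset N$ be compact, and let $e\in K$.
Assume that for infinitely many $n$, at least $p^{sn}$ paths of length $n$ and level at least $c'$ go from $e$ to $K$.
Then
\[
\dim_H\{\xi\ ;\ \uF(\xi)=c\}\geq s.
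\]
\end{lemma}

\begin{proof}
Choose a compact neighborhood $U$ of $1$ in $G$ such that $UK\subset N$ and $\theta<c'-c$ on $U$.
By Lemma~\ref{gluing}(a), each edge of $UK$ is joined to $Ue$ by a path of level greater than $c$ and of length at most some constant $R$.
Since $\omega(e)\geq c'$, Lemma~\ref{excursion} shows that for each $j\geq1$, each edge of $Ue$ is joined to $Ue$ by a path whose level lies in $(c-\frac1j,c+\frac1j)$, of length at most some $R_j$.
We fix one path of each kind for each starting edge, and call them the \emph{return} and the \emph{$j$-th excursion}.
We also fix a path from $e_*$ to $Ue$, and for each edge of $Ue$, a way to write it as $ge$ with $g$ in $U$.

Let $\cP$ be a family of at least $p^{sn}$ paths of length $n$ as in the statement.
A \emph{block} starting at $ge$ consists of a path $g\pi$, with $\pi$ in $\cP$, followed by the return to $Ue$.
It has length at most $n+R$ and level greater than $c$.
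Choose integers $k_1<k_2<\dots$ such that $R_1+\dots+R_j=o(k_j)$.
Consider the rays that begin with our path from $e_*$ to $Ue$ and continue with an infinite sequence of blocks, the $j$-th excursion being inserted after block number $k_j$.
They all correspond to numbers $\xi$ with $\uF(\xi)=c$.

Choosing the element of $\cP$ uniformly and independently in each block defines a probability measure $\mu$ on this Cantor set.
The first $t$ steps of any of our rays contain at least $(1-o(1))\frac{t}{n+R}$ complete blocks, and they determine the choices made in those blocks.
So every ball $B$ of radius $p^{-t}$ in $\Z_p$ satisfies
\[
\mu(B)\leq(\card\cP)^{-(1-o(1))\frac{t}{n+R}}.
\]
By the mass distribution principle, the dimension is at least $\frac{sn}{n+R}$.
Since $R$ does not depend on $n$, we may let $n$ tend to infinity.
\end{proof}

\begin{proposition}
\label{equality}
For every admissible $c$,
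\[
\dim_H\{\xi\ ;\ \uF(\xi)=c\}=\dim_H\{\xi\ ;\ \uF(\xi)\geq c\}.
\]
\end{proposition}

\begin{proof}
Let $S$ be the set of $\xi$ of degree greater than $2$ such that $\uF(\xi)>c$.
It suffices to show that $\dim_H\{\uF=c\}\geq s$ whenever $0<s<\dim_HS$.

Fix a countable family of compact subsets of $E$ whose interiors form a basis of the topology.
If $\xi\in S$, then by Lemma~\ref{recurrence} and Proposition~\ref{steering}, its ray accumulates at an edge where $\omega\geq\uF(\xi)$.
So there exist a rational number $c'>c$, a set $K$ in our family, and a path $\sigma$ from $e_*$ to an edge $e$ of $K$, such that:
\begin{enumerate}[label=(\roman*)]
\item $K$ lies in an open set $N$ with $\rho>c'$ on $N\times N$;
\item the ray of $\xi$ begins with $\sigma$, has level at least $c'$ from $e$ on, and has infinitely many edges in $K$.
\end{enumerate}
There are countably many triples $(c',K,\sigma)$.
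So for one of them, (i) holds and the set of $\xi$ satisfying (ii) has dimension greater than $s$.
Let $\cP_n$ be the set of paths of length $n$ and level at least $c'$ from $e$ to $K$.
For every $n_0$, the numbers satisfying (ii) are covered by the balls corresponding to the paths $\sigma*\pi$, with $\pi\in\cP_n$ and $n\geq n_0$. Such a ball has radius at most $p^{-n}$.
Therefore $\card\cP_n\geq p^{sn}$ for infinitely many $n$, and Lemma~\ref{sparse} applies.
\end{proof}

For strict monotonicity, we use excursions in a different way: their positions along a path carry additional entropy.

\begin{proposition}
\label{strict}
Let $F=\log m$ and $c<c'\leq\max_E\omega$. Then
\[
\dim_H\{\uF=c\}>\dim_H\{\uF\geq c'\}.
\]
\end{proposition}

\begin{proof}
Let $s=\dim_H\{\uF\geq c'\}$, $\eta=\frac{c'-c}{5}$, and $c_j=c+j\eta$.
On the open set $\{\omega>c_3\}$, declare $f$ and $f'$ equivalent if $\rho(f,f')>c_3$ and $\rho(f',f)>c_3$.
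By Lemma~\ref{gluing}(b), this is an equivalence relation, and its classes are open.
The compact set $\{\omega\geq c_4\}$ meets finitely many classes, each in a compact set; call these sets $K_1,\dots,K_r$.

Let $\xi$ have degree greater than $2$ and satisfy $\uF(\xi)\geq c'$; such numbers exist by Theorem~\ref{thm:lagrange}.
Its ray is bounded.
The accumulation points of its edges satisfy $\omega\geq c'$, by Proposition~\ref{steering}, and they are pairwise equivalent, by the definition of $\rho$.
So from some point on, all the edges of the ray lie in a single $K_i$.

Let $a_n^{(i)}$ be the maximal number of paths of length $n$ with a common first edge and with all edges in $K_i$.
Cutting rays into pieces of length $n$, we see that the set of $\xi$ whose ray eventually stays in $K_i$ is empty or has dimension at most $\frac{\log a_n^{(i)}}{n\log p}$.
So there is an $i$ such that $a_n^{(i)}\geq p^{sn}$ \emph{for all} $n\geq1$.
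Write $K=K_i$, let $N$ be the class that contains it, and for each $n$, let $\cP_n$ be a family of at least $p^{sn}$ paths of length $n$ in $K$ with a common first edge $f_n$.

Choose a compact neighborhood $U$ of $1$ such that $UK\subset N$ and $\theta<\eta$ on $U$.
Every edge of $UK$ has level greater than $c_3$, by~\eqref{omega}.
Choose a symmetric open neighborhood $U_0$ of $1$ with $U_0^2\subset U$, cover $K$ by finitely many sets $U_0f$ with $f\in K$, and apply Lemma~\ref{excursion} to each of them at level $c_2$.
We obtain $R$ such that, for every $n$, every edge of $UK$ is joined to $Uf_n$ by a path of length at most $R$ whose level lies in $(c_1,c_3)$.
We fix one such \emph{excursion} for each starting edge and each $n$, and write its last edge as $gf_n$ with $g\in U$.
A \emph{block} now consists of this excursion followed by a path $g\pi$, with $\pi\in\cP_n$ and $R<n\leq R+M$.
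Here $M$ is an integer such that $MR^{-2}p^{-sR}\geq3$.

Fix $e$ in $K$, and let $\mathcal{Q}_k$ be the set of paths starting at $e$ and made of $k$ blocks.
They end in $UK$ and have level greater than $c_1$.
On such a path, the vertices where $F<c_3$ all lie inside the excursions, each excursion contains one, and distinct excursions are more than $R$ steps apart.
So the path determines the beginning and the end of each excursion up to $R$ choices each, and it comes from at most $R^{2k}$ sequences of blocks.
Writing $\abs{\pi}$ for the length of $\pi$, we get
\[
\sum_{\pi\in\mathcal{Q}_k}p^{-s\abs{\pi}}
\geq R^{-2k}\left(\sum_{n=R+1}^{R+M}p^{-s(n+R)}\card\cP_n\right)^k
\geq3^k.
\]
The lengths lie between $k$ and $k(2R+M)$.
So for $k$ large, there is a length $n$ shared by at least $2^kp^{sn}\geq p^{s'n}$ of these paths, where
\[
s'=s+\frac{\log2}{(2R+M)\log p}.
\]
Lemma~\ref{sparse}, applied to the compact set $UK$ and the level $c_1$, gives $\dim_H\{\uF=c\}\geq s'>s$.
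\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
The two equalities follow from Proposition~\ref{equality} and~\eqref{twocases}.
For the Lagrange constant, strict monotonicity is Proposition~\ref{strict}, and the limit at $0$ is given by Lemma~\ref{bounded}.

Finally, let $\frac{\sqrt p}{\kappa}<d\leq p\gamma$ and $F=-\log m$. Then $c=-\log\frac dp$ is admissible, and $c<c_0=\log(\kappa\sqrt p)$.
Choose $c'$ in $(c,c_0)$, and let $e$ be the edge of Lemma~\ref{cusp}.
By Lemmas~\ref{cusp}(a) and~\ref{gluing}(b), there is an open set $N$ containing $e$ and $\bar e$ such that $\rho>c'$ on $N\times N$.
Let $K\subset N$ be the union of $\{e\}$ and of a compact neighborhood of $\bar e$.
By Lemma~\ref{cusp}(b), the assumption of Lemma~\ref{sparse} holds for every $s<\frac12$.
\end{proof}

\section*{Conclusion}

We end with a remark on the scope of the argument, and two questions that it leaves open.

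\bigskip
\noindent\textbf{Other spectra.}
Propositions~\ref{steering}, \ref{existence} and~\ref{equality} were proved for every function $F$ on $X$ such that $\theta(g)\to0$ as $g\to1$.
They apply, for instance, to the hyperbolic distance from a given point of the modular surface.
Thus, as $\xi$ runs over the $p$-adic integers of degree greater than $2$, the lower limits of the distance from Mahler's sequence to that point also fill an interval.

\bigskip
\noindent\textbf{The end of the ray.}
Formula~\eqref{cstar} characterizes $c^*$, but we have not computed this constant for any prime.
We also do not know whether there are a prime and a norm for which $c^*=\sup\LL$. By Corollary~\ref{cor:top}, this holds if and only if $\LL$ is closed.

\bigskip
\noindent\textbf{Continuity of the dimension.}
For real numbers, Moreira~\cite{moreira} proved that the dimension of the set of numbers with Lagrange constant at least $c$ is continuous in $c$.
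We do not know whether the decreasing function of Theorem~\ref{thm:dimension} is continuous, nor whether it vanishes at $c^*$.

\end{document}
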